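\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\li}{\operatorname{log\,index}}

\begin{document}
\title{Exponential growth in the rational homotopy and homology of mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a rationally hyperbolic finite complex and $X$ a connected finite complex that is not rationally acyclic. We prove that the rational homotopy groups of every component of $\Map(X,Y)$, and the Betti numbers of every component of $\Map_*(X,Y)$, have the same exponential growth rate as the homotopy groups of $Y$. So do the Betti numbers of the null component of $\Map(X,Y)$, and of all its components when $X$ is a suspension or has dimension at most three. This extends the recent solution of Vigu\'e-Poirrier's conjecture from the circle to an arbitrary source. We also prove that no component has finitely generated rational cohomology.
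\end{abstract}

\section{Introduction}
Throughout this paper $X$ and $Y$ are finite CW complexes satisfying the following hypotheses (G).
$$\left\{\begin{array}{l}
(i)\ \mbox{$X$ is connected, and the largest $n$ with $H^n(X;\Q)\neq0$ is positive},\\
(ii)\ \mbox{$Y$ is simply connected and hyperbolic: $\dim\pi_*(Y)\otimes\Q=\infty$}.
\end{array}\right.$$
No relation is assumed between $n$ and the connectivity of $Y$, and $X$ need not be nilpotent. We write $\Map(X,Y;f)$ and $\Map_*(X,Y;f)$ for the components of a map $f$ in the free and based mapping spaces.

The growth of a graded vector space $E$ of finite type is measured by
$$\li E=\limsup_q\frac{\log\dim E_q}{q}\,.$$
Put $r_i=\dim\pi_i(Y)\otimes\Q$ and $\alpha=\li\pi_*(Y)\otimes\Q$. F\'elix, Halperin and Thomas \cite{FHT3} prove that $0<\alpha<\infty$ and that
\begin{equation}\label{fht}
\sum_{i=k+2}^{k+\dim Y}r_i=e^{(\alpha+o(1))k}\,.
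\end{equation}
We ask whether mapping spaces into $Y$ inherit this growth. When the target is elliptic instead, each component has finite dimensional rational homotopy and polynomially bounded Betti numbers.

The question has been studied mainly for $X=S^1$. Vigu\'e-Poirrier \cite{Vi84} conjectured in 1984 that the Betti numbers of $\Map(S^1,Y)$ grow exponentially. Partial results include \cite{Vi84}, \cite{La} and \cite{FHT4}. The conjecture has recently been proved by Guo, Huang, Liu and Liu \cite{GHLL}, who use the weight decomposition given by the power maps of the circle. Related results modulo $p$ are due to Duan and Xie \cite{DX}.

For other sources, earlier work assumes that $Y$ is at least $n$-connected. Then every map is rationally null, and the homotopy groups of the mapping space are $H^*(X;\Q)\otimes\pi_*(Y)$. Under a hypothesis of this kind, Vigu\'e-Poirrier \cite{Vi86} obtains exponential growth for the Betti numbers of the based mapping space. In his classification of formal mapping spaces, F\'elix \cite{Fe} excludes hyperbolic $n$-connected targets by showing that $H^*(\Map(X,Y);\Q)$ cannot be finitely generated. Our main result is the following.

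\vspace{2mm}\noindent{\bf Theorem 1.} {\sl Assume (G), and let $f:X\to Y$ be any map.
\begin{enumerate}
\item[(i)] $\li H^*(\Map_*(X,Y;f);\Q)=\alpha$.
\item[(ii)] Suppose that $f$ is rationally null on the $\lfloor n/2\rfloor$-skeleton of $X$, or that $X$ is a suspension. Then $\li H^*(\Map(X,Y;f);\Q)=\alpha$. Moreover there is $C>1$ such that, for all large $N$,
$$\sum_{q\leq N}\dim H^q(\Map(X,Y;f);\Q)\geq C^N\,.$$
\item[(iii)] The space $\Map(X,Y;f)$ has infinite rational category, and its rational cohomology algebra is not finitely generated.
\end{enumerate}}

Part (ii) always applies to the null component. It applies to all components when $Y$ is $\lfloor n/2\rfloor$-connected. It also applies to all components, for every $Y$, when $X$ is a sphere, a surface or a $3$-manifold. For the free components not covered by (ii), we do not prove exponential growth of the Betti numbers. For $X=S^1$, \cite{GHLL} proves in addition that the growth rate of the cumulative Betti numbers is a limit.

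Parts (i) and (iii) depend on the following result, which holds for all components.

\vspace{2mm}\noindent{\bf Theorem 2.} {\sl Assume (G). For every map $f:X\to Y$,
$$\li\pi_*(\Map(X,Y;f))\otimes\Q=\li\pi_*(\Map_*(X,Y;f))\otimes\Q=\alpha\,.$$}

When $f$ is essential, these groups are the cohomology of $X$ with twisted coefficients $\pi_*(Y)\otimes\Q$, and the difficulty is that a twisted complex with large terms can be almost acyclic. We show that this cannot happen when the coefficients grow like $e^{\alpha i}$ times a factor that tends to zero on average. We also show that the ranks $r_i$ have this property.

\section{Rational homotopy}
We refer to \cite{FHT} and \cite{FHT2} for Sullivan models. Coefficients are rational. We write $b_q(Z)$ for the Betti numbers of $Z$, $H_Z(t)=\sum b_q(Z)t^q$ for its Poincar\'e series, and $Z\langle m\rangle$ for its $m$-connected cover. We will use two results on nilpotent spaces $Z$ of finite type and finite rational category.
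\begin{itemize}
\item The mapping theorem gives $\operatorname{cat}_0Z\langle m\rangle\leq\operatorname{cat}_0Z$ (\cite{FH}, \cite[Ch.~9]{FHT2}).
\item If $Z$ is simply connected, every solvable ideal of its rational homotopy Lie algebra is finite dimensional \cite{FHJLT}.
\end{itemize}

The components of the mapping spaces are nilpotent of finite type, and rationalizing $Y$ rationalizes them \cite{HMR}. From now on we replace $Y$ by its rationalization. We also suppose that $X$ has one vertex and that $f$ is based.

Let $(\land V,d)$ be the minimal model of $Y$, and put $M=\operatorname{Hom}(V,\Q)=\pi_*(Y)$. Let $(A,d)$ be a model of $X$ with $A^0=\Q$ and $A^{>n}=0$. One is obtained by dividing the minimal model of $X$ by the elements of degree $>n$ and a complement of the cocycles in degree $n$. We do not need $A$ to be finite dimensional. Let $\varphi:\land V\to A$ represent $f$.

The $\varphi$-derivations $\land V\to A$ form a differential $A$-module
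$$\operatorname{Hom}(V,A)=A\otimes M\,,\qquad \partial\theta=d\theta-(-1)^{|\theta|}\theta d\,.$$
Modules carry lower degrees, so that $A^j\otimes M_i$ has degree $i-j$. Since $d$ is decomposable on $V$,
$$\partial(1\otimes M_i)\subset\varphi(\land^+V)\otimes M_{>i}\subset A^{\geq2}\otimes M_{>i}\,.$$
This complex is dual to the linear part of the model of Haefliger \cite{Ha} and Brown--Szczarba \cite{BS}. For $q\geq2$ there are natural isomorphisms
\begin{equation}\label{pi}
\pi_q\Map(X,Y;f)=H_q(A\otimes M)\,,\qquad\pi_q\Map_*(X,Y;f)=H_q(A^+\otimes M)\,,
\end{equation}
and evaluation at the base point corresponds to the augmentation $A\otimes M\to M$. For sources that are not nilpotent, see \cite{Be}.

If $P$ is a differential $A$-module, we write $P\otimes M$ for $P\otimes_A(A\otimes M)$. It has submodules $P\otimes M_{\geq k}$, and hence a subquotient $P\otimes M_I$ for each interval $I$. When $I$ is a single degree, this is the ordinary tensor product of $P$ with a vector space. If $P$ is bounded below, the filtration is finite in each degree, and so
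\begin{equation}\label{filt}
\dim H_q(P\otimes M_I)\leq\sum_{i\in I}r_i\dim H_{q-i}(P)\,.
\end{equation}
In particular $-\otimes M$ preserves quasi-isomorphisms of modules that are bounded below.

By (\ref{pi}) and (\ref{filt}), the homotopy of each component has log index at most $\alpha$. The same bound holds for its minimal model, and therefore for its cohomology. Only the lower bounds in Theorems 1 and 2 need a proof.

We will pass to connected covers. Estimates of the following kind are used for free loop spaces in \cite{FHT4} and \cite{GHLL}, and the method of dividing out generators goes back to \cite{VS}.

\vspace{2mm}\noindent{\bf Lemma 1.} {\sl
(a) If $Z$ is a component of $\Map(X,Y)$ or of $\Map_*(X,Y)$, there is a polynomial $g$ with $b_q(Z\langle1\rangle)\leq g(q)\,b_q(Z)$ for all $q$.

(b) If $Z$ is simply connected of finite type and $w_i=\dim\pi_i(Z)\otimes\Q$, then, coefficient by coefficient,
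$$H_{Z\langle m\rangle}(t)\leq H_Z(t)\prod_{i=2}^m(1-t^{i-1})^{-w_i}\,.$$}

\noindent{\bf Proof.} Part (b) follows from the Serre spectral sequence of $Z\langle m\rangle\to Z$, whose fiber is the loop space of a Postnikov section.

For (a), restriction from the $i$-skeleton of $X$ to the $(i-1)$-skeleton is a pullback of a product of fibrations $\Map(D^i,Y)\to\Map(S^{i-1},Y)$. Their total spaces are simply connected. Hence each $\pi_q(Z)$, $q\geq2$, has a filtration of length at most $\dim X+1$ with trivial action of $\pi_1(Z)$ on the quotients. It follows that there is an $s$ such that $(\operatorname{ad}\xi)^s=0$ for every element $\xi$ of degree $0$ in the homotopy Lie algebra of $Z$.

The model of $Z\langle1\rangle$ is obtained from the minimal model of $Z$ by dividing out finitely many generators of degree one, each a cocycle at the time it is removed. Write one step as $T=\land x\otimes T'\to T'$, with $d=d'+x\theta$. The linear part of the derivation $\theta$ is induced by the dual of some $\operatorname{ad}\xi$. Words of degree $q\geq1$ have length between $1$ and $q$. Thus $\theta^{sq}$ increases word length in degree $q$, and $\theta^{sq^2}=0$ there. By the Wang sequence, the kernel of $\theta$ on $H^q(T')$ is a quotient of $H^q(T)$. Therefore $\dim H^q(T')\leq sq^2\dim H^q(T)$. \hfill$\square$

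\vspace{2mm}We put $\rho=e^{-\alpha}$. This is the radius of convergence of $\sum r_it^i$, and $0<\rho<1$.

\section{Proof of Theorem 1}
\noindent{\it Proof of (i).} Write $s=\dim X$. Let $F_i$ be the component of $f$ in the space of based maps from the $i$-skeleton of $X$ to $Y$. Then $F_0$ is a point and $F=F_s=\Map_*(X,Y;f)$. The fiber of $F_{i+1}\to F_i$ is a product of copies of $\Omega^{i+1}Y$. Each of its components is therefore a product of rational Eilenberg-MacLane spaces.

Suppose that $\li H^*(F)<\alpha$, and put $G_0=F\langle s+2\rangle$. By Lemma 1, $H_{G_0}(t)<\infty$ for some $t\in(\rho,1)$. For $i<s$, define $G_{i+1}$ as the homotopy fiber of the canonical map
$$G_i\to\prod_{q>0}K(H_q(G_i),q)\,.$$
These spaces are simply connected, and $G_{i+1}\to G_i$ is zero in reduced cohomology. The Serre spectral sequence gives, by induction,
$$H_{G_{i+1}}(t)\leq H_{G_i}(t)\prod_{q\geq2}(1-t^{q-1})^{-b_q(G_i)}<\infty\,.$$

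We claim that the composite $G_i\to F\to F_i$ is null homotopic. This is clear for $i=0$. If it holds for $i$, then $G_i\to F_{i+1}$ deforms into a component of the fiber of $F_{i+1}\to F_i$. A map into that component is determined by reduced cohomology classes of $G_i$, and these vanish on $G_{i+1}$. This proves the claim.

Thus $\pi_*(G_s)\to\pi_*(G_0)$ is zero. The cokernel of $\pi_q(G_{i+1})\to\pi_q(G_i)$ embeds in $H_q(G_i)$, and so
$$\dim\pi_q(F)\leq\sum_{i<s}b_q(G_i)\qquad\mbox{for }q>s+2\,.$$
The series $\sum\dim\pi_q(F)\,t^q$ then converges at a point $t>\rho$, contrary to Theorem 2.

\vspace{2mm}\noindent{\it Proof of (ii).} We construct large Eilenberg-MacLane spaces mapping to the mapping space, and detect their cohomology in a connected cover.

Suppose first that $f$ is null on the $\lfloor n/2\rfloor$-skeleton. Let $j$ be the least integer $>n/2$ with $H^j(X)\neq0$. By obstruction theory, $f$ is null on the $(j-1)$-skeleton. It factors through the quotient by that skeleton, so we may choose $\varphi$ with $\varphi(V)\subset\mathfrak a=A^{\geq j}$. If instead $X$ is a suspension, we take $A=(H^*(X),0)$, $\mathfrak a=A^+$ and $j=n$. In both cases $\mathfrak a^2=0$ and $\varphi(V)\subset\mathfrak a$. Fix a cocycle $a\in A^j$ that is not a coboundary.

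For $k\geq2$, let $e_k$ be the rank of the map
\begin{equation}\label{top}
M_{k+j}\to H_k(A\otimes M)\,,\qquad x\mapsto[a\otimes x]\,.
\end{equation}
Suppose that $a\otimes x=\partial(1\otimes y+z)$, with $y\in M_{k+1}$ and $z\in A^+\otimes M$. The component of $\partial z$ in $A^j\otimes M$ lies in $dA^{j-1}\otimes M$. Hence $x\mapsto a\otimes x$ embeds the kernel of (\ref{top}) in the image of the map
$$M_{k+1}\to(A^j/dA^{j-1})\otimes M$$
induced by $\partial$. This map is zero when $j=1$. Thus $e_k=r_{k+1}$ if $j=1$, and $e_k\geq r_{k+j}-r_{k+1}$ if $j\geq2$. In either case $\sum_{k=2}^Ke_k\geq r_{K+j}-\mbox{const}$. These sums increase with $K$, so by (\ref{fht}) we can choose $k=k(K)\leq K$ with
\begin{equation}\label{ek}
e_k\geq e^{(\alpha-o(1))K}\qquad(K\to\infty)\,.
\end{equation}
In particular $k$ tends to infinity with $K$.

Let $E\subset M_{k+j}$ be a complement of the kernel of (\ref{top}). The model of $K(E,k)$ is $(\land E^*,0)$, with $E^*$ in degree $k$. For $v\in V^{k+j}$ let $\bar v\in E^*$ be its restriction to $E$, and put $\bar v=0$ in other degrees. Define
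$$\psi:\land V\to A\otimes\land E^*\,,\qquad\psi(v)=\varphi(v)\otimes1+a\otimes\bar v\,.$$
Since $\mathfrak a^2=0$, both $\varphi$ and $\psi$ vanish on $\land^{\geq2}V$. Hence $\psi(dv)=0=d\psi(v)$, and $\psi$ represents a map $X\times K(E,k)\to Y$ extending $f$. Its adjoint lifts to a map
$$K(E,k)\to Z=\Map(X,Y;f)\langle1\rangle\,.$$
On $\pi_k$ this is the restriction of (\ref{top}) to $E$, up to sign, so it is injective.

Put $m=\lceil k/2\rceil<k$. The map lifts further to $Z\langle m\rangle$. In the minimal model of $Z\langle m\rangle$, decomposable elements have degree at least $2m+2>k+1$. The generators of degree $k$ are therefore cocycles. They map onto $E^*$, so the algebra map $H^*(Z\langle m\rangle)\to\land E^*$ is surjective. Counting squarefree monomials and applying Lemma 1(b), we obtain the coefficientwise inequality
\begin{equation}\label{main}
(1+t^k)^{e_k}\leq H_Z(t)\prod_{i=2}^m(1-t^{i-1})^{-w_i}\,,
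\end{equation}
where $w_i=\dim\pi_i(Z)\leq e^{(\alpha+o(1))i}$.

Suppose that $H_Z(t)<\infty$ for some $t\in(\rho,1)$. By (\ref{ek}), the logarithm of the left side of (\ref{main}) is at least $(t/\rho)^Ke^{-o(K)}$. The logarithm of the right side is at most $(t/\rho)^{K/2}e^{o(K)}$. This is impossible for large $K$. Hence $\li H^*(Z)=\alpha$.

Now let $N$ be large, and take $K=\lfloor\frac{4}{3\alpha}\log N\rfloor$ and $p=\lfloor N/K\rfloor$. Then
$$e_k\geq N^{4/3-o(1)}\,,\qquad D:=\sum_{i=2}^mw_i\leq N^{2/3+o(1)}\,.$$
In degrees $\leq N$, the coefficients of the product in (\ref{main}) are at most $(N+1)^D=e^{o(N)}$. Comparing the coefficients of degree $pk\leq N$ gives
$$e^{o(N)}\sum_{q\leq N}b_q(Z)\geq\binom{e_k}{p}\geq(e_k/N)^p\geq e^{(\alpha/4-o(1))N}\,.$$
By Lemma 1(a), both conclusions pass from $Z$ to $\Map(X,Y;f)$.

\vspace{2mm}\noindent{\it Proof of (iii).} We first show that the kernel of $H(A\otimes M)\to M$ is infinite dimensional. Suppose that this map is injective in degrees $\geq q_0$, and put $h_q=\dim H_q(A\otimes M)$.

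Let $\land W$ be the minimal model of $X$. Its acyclic closure \cite[Ch.~3]{FHT2} gives a semifree $A$-module $B=A\otimes U$ with $H(B)=\Q$ and $dU\subset A^+\otimes U$. Here we use upper degrees: $U=\land\overline W$ and $\overline W^i=W^{i+1}$. Since $H^+(X)$ is nonzero and finite dimensional, $W$ has a generator of odd degree $2e+1$. Hence $U$ contains a polynomial algebra on a generator of degree $2e\geq0$.

The module $B$ is the directed union of submodules $B'=A\otimes U'$ obtained by adjoining finitely many generators, one at a time. By induction on their number, reduction modulo $A^+$ gives an injection
$$H_q(B'\otimes M)\to(U'\otimes M)_q\qquad\mbox{for }q\geq q_0\,.$$
Indeed, the short exact sequence obtained by adjoining a generator maps to a short exact sequence of complexes with zero differential. For the same reason the connecting maps into degrees $\geq q_0$ vanish. Thus, for $q>q_0$,
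$$\dim H_q(B'\otimes M)=\sum_i h_{q+i}\dim(U')^i\,.$$

Choose $\ell$ with $U'\subset U^{\leq\ell}$. Let $B''$ be the quotient of $B$ by $B^{>\ell+1}$ and a complement of the cocycles in $B^{\ell+1}$. It is a bounded module quasi-isomorphic to $\Q$, and $B'\to U^{\leq\ell}$ factors through it. The injection above, followed by the inclusion in $(U^{\leq\ell}\otimes M)_q$, therefore factors through $H_q(B''\otimes M)=M_q$. Letting $U'$ increase, we get
$$\sum_{l\geq0}h_{q+2el}\leq r_q\qquad\mbox{for }q>q_0\,.$$
Whether $e=0$ or $e>0$, it follows that $h_q=0$ for large $q$. This contradicts Theorem 2.

Now put $Z=\Map(X,Y;f)$. The kernel just considered is the image of $\pi_*(F)\to\pi_*(Z)$. The homotopy Lie algebra of $F\langle1\rangle$ is solvable, because the fibers in the finite tower $(F_i)$ have no nonzero Whitehead products. For every $m\geq1$, the homotopy Lie algebra of $Z\langle m\rangle$ thus contains an infinite dimensional solvable ideal. By \cite{FHJLT}, $\operatorname{cat}_0Z\langle m\rangle=\infty$. By the mapping theorem, $\operatorname{cat}_0Z=\infty$.

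Finally, suppose that $H^*(Z)$ is finitely generated. Following \cite{Fe}, kill the squares of its even generators by a principal fibration $Z'\to Z$ whose fiber is a finite product of rational odd spheres. Then $H^*(Z')$ is finite dimensional, so $Z'$ and its connected covers have finite rational category. But $Z'\langle m\rangle\simeq Z\langle m\rangle$ for large $m$. This contradiction completes the proof. \hfill$\square$

\section{Proof of Theorem 2}
Put $\mu_i=r_i\rho^i$, so that $\limsup\mu_i^{1/i}=1$. We first show that $\mu_i$ is small on average. The proof is a weighted form of the count of products used by F\'elix and Halperin in \cite{FH}.

\vspace{2mm}\noindent{\bf Lemma 2.} {\sl The sums $\sum_{m<i\leq2m}\mu_i$ are bounded independently of $m$.}

\vspace{2mm}\noindent{\bf Proof.} Put $p=\operatorname{cat}_0Y+1$. For $0<t<\rho$, let
$$\sigma_m=\sum_{m<i\leq2m}r_it^i\,,\qquad S=\sup_{m\geq1}\sigma_m<\infty\,.$$
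In the model $\land V^{>m}$ of $Y\langle m\rangle$, the elements of $V^{(m,2m]}$ are cocycles. By the mapping theorem, every element of $\land^pV^{(m,2m]}$ is a coboundary. Since $d$ increases word length, such an element is the component of length $p$ of $dz$ for some $z\in\land^{<p}V^{(m,2pm]}$.

Give weight $t^i$ to a basis element of degree $i$. The interval $(m,2pm]$ is covered by $p$ intervals of the form $(l,2l]$. So the total weight of $\land^{<p}V^{(m,2pm]}$, and hence that of $\land^pV^{(m,2m]}$, is at most $p(1+pS)^{p-1}$. On the other hand, each generator has weight at most $1$. If $\sigma_m\geq p$, the squarefree monomials of length $p$ therefore have total weight at least $(\sigma_m-p)^p/p!$. Thus either $S\leq p$ or
$$(S-p)^p\leq p!\,p\,(1+pS)^{p-1}\,.$$
This bounds $S$ in terms of $p$ alone. Now let $t$ tend to $\rho$. \hfill$\square$

\vspace{2mm}We need two consequences. First, for each $w\geq1$,
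\begin{equation}\label{small}
\liminf_{J\to\infty}\,(\mu_{J-w+1}+\cdots+\mu_J)=0\,.
\end{equation}
Second, there is an infinite set $\mathcal K$ of integers $k$ with $\mu_k>0$ such that, for each $d\in\mathbb Z$ and each $\lambda\in(0,1)$,
\begin{equation}\label{reg}
\limsup_{k\in\mathcal K}\frac{\mu_{k+d}}{\mu_k}\leq1\,,\qquad\lim_{k\in\mathcal K}\frac{\lambda^k}{\mu_k}=0\,.
\end{equation}
To construct $\mathcal K$, fix $s\geq2$ and choose a large $K$ with $\mu_K\geq e^{-K/s^2}$. The sequence $(\mu_i)$ is bounded, so $\mu_ie^{-|i-K|/s}$ attains its maximum at some $i=k_s$. We have $k_s\geq K/3$ if $K$ is large enough, so we can arrange that $k_s\to\infty$. Maximality gives $\mu_i\leq\mu_{k_s}e^{|i-k_s|/s}$ for all $i$. Taking $i=k_s+d$ yields the first assertion of (\ref{reg}) for $\mathcal K=\{k_s\}$. Taking a fixed $i$ with $\mu_i>0$ yields the second.

Call a differential $A$-module {\it finite} if it is bounded and has finite dimensional homology. By (\ref{pi}), Theorem 2 consists of the cases $P=A$ and $P=A^+$ of the next statement.

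\vspace{2mm}\noindent{\bf Proposition.} {\sl If $P$ is finite and $H(P)\neq0$, then $\li H(P\otimes M)=\alpha$.}

\vspace{2mm}\noindent{\bf Proof.} For a module $Q$ write $\eta_q(Q)=\rho^q\dim H_q(Q)$. Inequality (\ref{filt}) becomes
\begin{equation}\label{conv}
\eta_q(Q\otimes M_I)\leq\sum_{i\in I}\mu_i\,\eta_{q-i}(Q)\,.
\end{equation}
Suppose that the Proposition fails for $P$. Then $\eta_q(P\otimes M)=O(\lambda^q)$ for some $\lambda\in(0,1)$, which we now fix.

We say that a sequence $(P_\nu)$ of finite modules is {\it thin of width} $w$ if there is a constant $C$ such that:
\begin{itemize}
\item $H(P_\nu)$ is concentrated in degrees $0,\ldots,w$, and $c_\nu=\dim H_0(P_\nu)$ is positive;
\item $\dim H(P_\nu)\leq Cc_\nu$;
\item $\limsup_\nu\eta_q(P_\nu\otimes M)/c_\nu\leq C\lambda^q$ for every $q\geq0$.
\end{itemize}
After a shift of degrees, the constant sequence $P$ is thin. Choose a thin sequence $(P_\nu)$ of least width $w$. We will construct one of smaller width.

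Put $R_k=P_\nu\otimes M_{\geq k}$, leaving the index $\nu$ understood. By (\ref{filt}), $R_k$ has no homology below degree $k$, and $P_\nu\otimes M_{<k}$ has none in degrees $\geq k+w$. The exact sequences of $R_{k+1}\subset R_k$ and $R_k\subset P_\nu\otimes M$ give
\begin{equation}\label{cut}
H_k(R_k)=H_0(P_\nu)\otimes M_k\,,\qquad H_q(R_k)=H_q(P_\nu\otimes M)\quad\mbox{for }q\geq k+w\,.
\end{equation}
If $w=0$, this implies $\mu_k\leq C\lambda^k$ for all $k$, which is false. Hence $w\geq1$.

Let $Q_k\subset R_k$ be the sum of the components of degree $<k+w$ and a complement of the cycles in degree $k+w$. It is a differential submodule, because $A^0=\Q$ and $A^+$ lowers degrees. It is finite, and its homology is that of $R_k$ in degrees $k,\ldots,k+w-1$. The homology of $R_k/Q_k$ is $H_{\geq k+w}(P_\nu\otimes M)$.

We estimate the homology of $Q_k\otimes M$ in degree $N=k+j$, for a fixed $j\geq0$. Fix also $J>j+w$, and put $k'=N-J<k$. The inclusion $Q_k\subset R_k$ and (\ref{conv}) give
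\begin{equation}\label{e1}
\eta_N(Q_k\otimes M)\leq\eta_N(R_k\otimes M)+\rho^{-1}\sum_{l=k+w}^{N+1}\mu_{N+1-l}\,\eta_l(P_\nu\otimes M)\,.
\end{equation}

Next we move the truncation from $k$ down to $k'$. Since $A$ is commutative, the two factors involving $M$ can be interchanged:
$$(R_{k'}/R_k)\otimes M\cong(P_\nu\otimes M)\otimes M_{[k',k)}\,.$$
Therefore
\begin{equation}\label{e2}
\eta_N(R_k\otimes M)\leq\eta_N(R_{k'}\otimes M)+\rho^{-1}\sum_{d=1}^{J-j}\mu_{k-d}\,\eta_{j+1+d}(P_\nu\otimes M)\,.
\end{equation}

Finally we apply (\ref{conv}) to $Q=R_{k'}$. The terms with $i>J$ vanish. For $i\leq J-w$ we use (\ref{cut}). For $J-w<i\leq J$ we use (\ref{conv}) once more, together with $\dim H(P_\nu)\leq Cc_\nu$. This gives
\begin{equation}\label{e3}
\begin{split}
\eta_N(R_{k'}\otimes M)\leq{}&\sum_{i\leq J-w}\mu_i\,\eta_{N-i}(P_\nu\otimes M)\\
&+Cc_\nu\,(\mu_{J-w+1}+\cdots+\mu_J)\max_{0\leq d<w}\mu_{k'+d}\,.
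\end{split}
\end{equation}

Now set
$$L(k,j)=\limsup_\nu\frac{\eta_{k+j}(Q_k\otimes M)}{c_\nu\mu_k}\,,\qquad k\in\mathcal K\,,$$
which is finite by (\ref{conv}). Combine (\ref{e1}), (\ref{e2}) and (\ref{e3}), and divide by $c_\nu\mu_k$. Let $\nu\to\infty$, and then let $k\to\infty$ in $\mathcal K$. The number of terms does not depend on $k$ or $\nu$. The sum in (\ref{e1}) and the first sum in (\ref{e3}) contribute $O(\lambda^k/\mu_k)$, which tends to zero by (\ref{reg}). Applying the first assertion of (\ref{reg}) to the other terms, we obtain
$$\limsup_{k\in\mathcal K}L(k,j)\leq\frac{C\lambda^j}{\rho(1-\lambda)}+C(\mu_{J-w+1}+\cdots+\mu_J)\,.$$
The left side does not depend on $J$. By (\ref{small}), it follows that
\begin{equation}\label{end}
\limsup_{k\in\mathcal K}L(k,j)\leq\frac{C}{\rho(1-\lambda)}\,\lambda^j\qquad\mbox{for all }j\geq0\,.
\end{equation}

For each $k\in\mathcal K$, choose $\nu=\nu(k)$ such that the ratio defining $L(k,j)$ is at most $L(k,j)+1/k$ for all $j\leq k$. Let $P'_k$ be the corresponding module $Q_k$, with degrees lowered by $k$. Its homology is concentrated in degrees $0,\ldots,w-1$. By (\ref{cut}), $c'_k=\dim H_0(P'_k)=c_\nu r_k>0$. By (\ref{filt}),
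$$\frac{\dim H(P'_k)}{c'_k}\leq C\,\frac{r_k+\cdots+r_{k+w-1}}{r_k}\,,$$
and this is bounded on $\mathcal K$ by (\ref{reg}). Moreover
$$\frac{\eta_j(P'_k\otimes M)}{c'_k}=\frac{\eta_{k+j}(Q_k\otimes M)}{c_\nu\mu_k}\,.$$
By (\ref{end}), the sequence $(P'_k)_{k\in\mathcal K}$ is thin of width $w-1$. This contradicts the choice of $w$, and proves the Proposition and Theorem 2. \hfill$\square$

\end{document}
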